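\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Z}{Z}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the lattice of Fitting classes of finite soluble groups}
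\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable lattice is isomorphic to a sublattice of the lattice of Fitting classes of finite soluble groups. This lattice therefore satisfies no nontrivial identity, and the question whether it is modular (Problem~14.47 of the Kourovka Notebook) has a negative answer. The classes we construct are told apart by the way in which the components of a soluble analogue of the layer are glued together inside the Frattini subgroup.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

With the exception of one free group, all groups below are finite. A \emph{Fitting class} is a non-empty class of groups which is closed under taking normal subgroups and products of normal subgroups. Fitting classes form a complete lattice, in which the meet of a family is its intersection and the join is the smallest Fitting class containing its union. We write $\LL$ for the sublattice of Fitting classes of soluble groups. Kamornikov and Skiba asked whether $\LL$ is modular \cite[Problem~14.47]{kourovka}. We shall see that $\LL$ obeys no law beyond those which hold in all lattices.

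Let $\Lambda$ be a countably infinite set, and let $\mathbb{F}_2\Lambda$ be the vector space over $\mathbb{F}_2$ with basis $\Lambda$. Call a pair $W=(W_3,W_5)$ of subspaces of $\mathbb{F}_2\Lambda$ \emph{balanced} if
\[
W_3\cap\Lambda=W_5\cap\Lambda .
\]
(The indices refer to two primes used in the construction.) Balanced pairs are closed under componentwise intersection, so they form a complete lattice $\BB$. A join in $\BB$ may be larger than the componentwise sum, since a basis vector which appears in one of the two sums has to be added to the other.

Our first theorem reduces the calculation of certain meets and joins in $\LL$ to linear algebra. Recall that a Fitting class $\FF$ is a \emph{Lockett class} if $\FF$-radicals satisfy $(G_1\times G_2)_{\FF}=(G_1)_{\FF}\times(G_2)_{\FF}$ for all groups $G_1,G_2$.

\begin{theoremA}
There is an injective map $W\mapsto\FF(W)$ from $\BB$ to $\LL$ which preserves the meet and the join of every non-empty family. Each $\FF(W)$ is a Lockett class of $\{2,3,5,7\}$-groups of nilpotent length at most $3$.
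\end{theoremA}

The earlier results on the problem known to us point in the opposite direction. The lattice of formations, which are the duals of Fitting classes, is modular by a theorem of Skiba (see~\cite{skiba}). Joins of Fitting classes were studied by Cusack~\cite{cusack}, and two important families of Fitting classes are known to behave well.

\begin{theorem}[\cite{lausch,bc,reiff,vs}]
The following hold.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Each Lockett section in $\LL$ is isomorphic to the subgroup lattice of a (possibly infinite) abelian group, and so is modular.
\item The subgroup-closed Fitting classes of soluble groups form a distributive lattice.
\end{enumerate}
\end{theorem}

Our second theorem, which is deduced from Theorem~A, shows that nothing of the kind is true of $\LL$ as a whole.

\begin{theoremB}
The following lattices are isomorphic to sublattices of $\LL$:
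\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{B1} the lattice of all equivalence relations on a countably infinite set;
\item\label{B2} every countable lattice, and in particular every finite lattice.
\end{enumerate}
\end{theoremB}

\begin{corollary}\label{modular}
The lattice $\LL$ is not modular, and every lattice identity which holds in $\LL$ holds in all lattices. The same is true of the lattice of all Fitting classes of finite groups.
\end{corollary}

The method has a parallel in the work of Aivazidis and Ballester-Bolinches~\cite{ab}. They obtain closure properties of a class of groups by a reduction to the generalised Fitting subgroup, and this rests on an exact description of the normal subgroups which it contains when $\Phi(G)=1$ \cite[Lemma~2.2]{ab}. The proof of that lemma shows that the only thing which keeps the layer from being a direct product is the centres of the components, and that these lie in $\Phi(G)$. Both observations have analogues here, although we need none of the theorems of~\cite{ab}. A soluble group has trivial layer, so we first make a substitute for it (Lemma~\ref{layer}) and describe how the relevant subnormal subgroups meet it (Lemma~\ref{tame}). Our classes are then defined by conditions on this substitute which record how the centres of its components are identified.

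Two further ingredients are borrowed. The idea of defining a Fitting class by requiring a residual to be a product of copies of a carefully chosen group is due to Dark~\cite{dark}; see also \cite[IX, \S5]{dh} and Menth~\cite{menth}. The parity conditions which we impose are in the spirit of the Fitting pairs of Blessenohl and Gasch\"utz~\cite{bg} and of Laue, Lausch and Pain~\cite{llp}. What is new is that each component can be glued to others along two different central subgroups, and that an automorphism which acts nontrivially on the component can centralise at most one of them.

\section{Notation and Preliminaries}

Our notation follows~\cite{dh}. A \emph{$q$-automorphism} is an automorphism whose order is a power of the prime $q$. The standard facts gathered in the next lemma will often be used without comment.

\begin{lemma}\label{facts}
Let $P$ act on the soluble group $K$, where $(|P|,|K|)=1$.
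\begin{enumerate}[label={\upshape(\roman*)}]
\item The subgroup $[K,P]$ is normal in $K$, and $[K,P,P]=[K,P]$.
\item If $P$ centralises a normal subgroup $N$ of $K$ and also $K/N$, or if $K$ is a $p$-group and $P$ centralises $K/\Phi(K)$, then $P$ centralises $K$.
\item\label{fitting} If $K$ is abelian, then $[K,P]\cap C_K(P)=1$.
\item For each set of primes $\pi$, there is a $P$-invariant Hall $\pi$-subgroup of $K$.
\item\label{radical} Suppose that $P$ is a $2$-group, and let $\XX$ be a Fitting class. An element $x\in P$ lies in the $\XX$-radical of $K\rtimes P$ if and only if $[K,x]\langle x\rangle\in\XX$.
\end{enumerate}
\end{lemma}

For (i)--(iv) see \cite[Chapter~8]{ks}. Part~\ref{radical} holds because $[K,x]\langle x\rangle$ is subnormal in $K\rtimes P$ and is contained in every normal subgroup which contains $x$.

From now on $q$ denotes one of the primes $3$ and $5$, and $q^*$ denotes the other one. Let $H_q=\langle u_q,a_q\rangle$ be dihedral of order $2q$, where $u_q$ has order $q$ and is inverted by the involution $a_q$. Put $H=H_3\times H_5$.

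\begin{lemma}\label{bricks}
There are pairwise non-isomorphic $7$-groups $T_\ell$, $\ell\in\Lambda$, such that each $T=T_\ell$ has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $|T/\Phi(T)|=7^8$ and $\Z(T)\leq\Phi(T)$.
\item $\Aut(T)$ is a semidirect product of a normal $7$-subgroup by $H$.
\item\label{fpf} Every nontrivial $q$-subgroup of $\Aut(T)$ has order $q$, and a generator $\alpha$ of it satisfies $[T,\alpha]=T$.
\item For $q=3,5$ there is a characteristic subgroup $Z_q(T)\leq\Z(T)$ of order $7$ which is centralised by $u_3$, $u_5$ and $a_q$, and is inverted by $a_{q^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_q$ be the sum-zero submodule of the permutation module of degree $q$ for $H_q$ over $\mathbb{F}_7$, and put $V=V_3\otimes V_5$. Then $\dim V=8$, and neither $u_3$ nor $u_5$ fixes a non-zero vector. As $\langle u_3\rangle$ and $\langle u_5\rangle$ are the only minimal normal subgroups of $H$, we may regard $H$ as a subgroup of $\Gamma=\GL(V)$.

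Let $F$ be free of rank $8$, put $F_1=F$ and $F_{n+1}=[F_n,F]F_n^7$, and identify $F/F_2$ with $V$. The group $\Aut(F/F_{n+1})$ induces the whole of $\Gamma$ on $V$, and it acts through $\Gamma$ on the central subgroup $L_n=F_n/F_{n+1}$. We use the following result of Bryant and Kov\'acs~\cite{bk} (see also \cite[VIII, \S13]{hb}): \emph{for all sufficiently large $n$, the module $L_n$ has a submodule isomorphic to the regular module $\mathbb{F}_7\Gamma$.} The rest of the argument is essentially theirs as well.

Take such an $n\geq3$, and let $U\leq\mathbb{F}_7\Gamma\leq L_n$ be the line spanned by $\sum_{h\in H}h$. The stabiliser of $U$ in $\Gamma$ is $H$. Put $T=(F/F_{n+1})/U$. This group maps onto the free group of rank $8$ in the variety of groups of class at most $2$ and exponent $7$, and (i) follows.

The automorphisms of $T$ are exactly those induced by automorphisms of $F/F_{n+1}$ which stabilise $U$. Hence $\Aut(T)$ induces $H$ on $T/\Phi(T)=V$. The kernel of this action is a $7$-group, so (ii) follows from the Schur--Zassenhaus theorem. Part (iii) follows from (ii) and Sylow's theorem, since $[V,u_q]=V$.

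The subgroup $L_n/U$ is central and characteristic in $T$, and $\Aut(T)$ acts on it through $H$. Its $H$-submodules are therefore characteristic in $T$. It contains $\mathbb{F}_7H/U$, which contains every nontrivial one-dimensional $\mathbb{F}_7H$-module. This gives (iv). Finally, the lower exponent-$7$ central series of $T$ has length $n$, so different values of $n$ give non-isomorphic groups.
\end{proof}

Suppose that $T\cong T_\ell$. We call $\ell=\ell(T)$ the \emph{label} of $T$. The subgroups $Z_q(T)$ do not depend on the choice of an isomorphism. Neither do the homomorphisms $\varepsilon_q\colon\Aut(T)\to\mathbb{F}_2$ determined by $\varepsilon_q(a_q)=1$ and $\varepsilon_q(a_{q^*})=0$. An automorphism $\alpha$ centralises $Z_q(T)$ if and only if $\varepsilon_{q^*}(\alpha)=0$. By Hall's theorem every $7'$-subgroup of $\Aut(T_\ell)$ is conjugate to a subgroup of $H$. In particular, a $2$-automorphism on which both $\varepsilon_3$ and $\varepsilon_5$ vanish is trivial.

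Let $\KK$ be the class of groups $K$ having a normal Sylow $7$-subgroup $R$ such that $K/R$ is a nilpotent $\{3,5\}$-group. Let $\UU$ be the class of groups having a normal $\KK$-subgroup whose index is a power of $2$. Both are Fitting classes, and both are closed under quotients.

Given $K\in\KK$, we always write $R$ for its Sylow $7$-subgroup and $Q$ for a Hall $\{3,5\}$-subgroup, and we put $\overline{Q}=Q/C_Q(R)$. A $3$-element or $5$-element $u\in K$ is a \emph{reflection} if $[R,u]$ is isomorphic to one of the groups $T_\ell$. In that case we call $[R,u]$ a \emph{component} of $K$. Components are normal in $R$, so each of them comes from a reflection which lies in $Q$. The next lemma says that they behave like the components in the layer of an insoluble group.

\begin{lemma}\label{layer}
Let $K\in\KK$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Distinct components of $K$ commute elementwise, and a reflection $u\in Q$ centralises every component other than $[R,u]$.
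\item For a component $T$, let $A(T,q)\leq\overline{Q}$ be generated by the images of the $q$-elements $u\in Q$ with $[R,u]=T$. Then $A(T,q)$ has order $1$ or $q$ and acts faithfully on $T$. The subgroup $A$ generated by all the $A(T,q)$ is their direct product.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\overline{Q}$, and write $\RR$ for the set of images of the reflections in $Q$. The $q$-group $A(T,q)$ normalises $T$ and centralises $R/T$. It is therefore faithful on $T$, and has order at most $q$ by Lemma~\ref{bricks}. In particular, the elements of $\RR$ have prime order.

Suppose that $u,w\in\RR$ commute, and put $T=[R,u]$ and $S=[R,w]$. Then $w$ normalises $T$ and $u$ normalises $S$. If $w$ does not centralise $T$, then $T=[T,w]\leq S$ by Lemma~\ref{bricks}~\ref{fpf}. In that case $u$ does not centralise $S$, so $S\leq T$ for the same reason, and $S=T$. If $w$ centralises $T$, then so does $S=[R,w]$, because $T$ is normal in $R\langle w\rangle$. The whole lemma will therefore follow once we know that any two elements of $\RR$ commute.

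Let $\RR_0$ be a maximal set of pairwise commuting elements of $\RR$, and assume that $\RR_0\neq\RR$. Since $\overline{Q}$ is nilpotent, there is a series
\[
\langle\RR_0\rangle=X_0\lhd X_1\lhd\dots\lhd X_m=\overline{Q}.
\]
By maximality $\RR\cap X_0=\RR_0$. Choose $j$ minimal such that $\RR\cap X_j$ contains an element $u\notin\RR_0$. Then $u$ normalises the set $\RR\cap X_{j-1}=\RR_0$, and fails to commute with some $w\in\RR_0$. As $\overline{Q}$ is nilpotent, $u$ and $w$ have the same order $q$. Put $w_i=w^{u^i}\in\RR_0$ and $S_i=[R,w_i]$ for $0\leq i<q$.

If $u$ normalised $S_0$, it would normalise $A(S_0,q)=\langle w\rangle$, and would therefore centralise $w$. So the $S_i$ are distinct. By the second paragraph they commute with each other, and $w_i$ centralises $S_k$ for $k\neq i$. Put $Y=S_0\cdots S_{q-1}$. Since $\Z(S_i)\leq\Phi(S_i)$, we have
\[
Y/\Phi(Y)=\bigoplus_{i}S_i/\Phi(S_i).
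\]
The element $u$ permutes the summands cyclically, so the image of $[Y,u]$ in $Y/\Phi(Y)$ has dimension $8(q-1)$.

The $q$-element $x=w_0\cdots w_{q-1}$ fixes no non-zero vector of $Y/\Phi(Y)$, and so does not centralise $[Y,u]$. It commutes with $u$, so it normalises the component $T=[R,u]$, which contains $[Y,u]$. Thus $T=[T,x]\leq[R,x]\leq Y$. But then $T$ has an elementary abelian quotient of rank at least $8(q-1)$, whereas $T$ is generated by $8$ elements. This contradiction shows that $\RR_0=\RR$.
\end{proof}

We write $E=E(K)$ for the product of the components of $K$. By the lemma there is a natural epimorphism from the external direct product of the components onto $E$. We denote its kernel by $N(K)$.

\section{Tame automorphisms}

We begin with a supply of automorphisms whose structure is completely explicit. Take a finite, possibly empty, family of labels $(\ell_i)_{i\in I}$, with repetitions allowed, and non-empty subsets $\sigma_i\subseteq\{3,5\}$. Put
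\[
D_i=T_{\ell_i}\rtimes\langle u_q:q\in\sigma_i\rangle,\qquad g_i=\prod_{q\in\sigma_i}a_q,
\]
and let $g=(g_i)_{i\in I}$ act on the direct product $D=\prod_{i\in I}D_i$. Let $N$ be a normal subgroup of $D$ which \emph{is centralised by $g$} and meets each $D_i$ trivially. The pair $(D/N,g)$ will be called a \emph{model}.

Note that $N$ commutes with each $D_i$, so $N\leq\Z(D)\leq\prod_i\Phi(T_{\ell_i})$. Hence the images of any $k$ of the groups $T_{\ell_i}$ generate a group whose Frattini quotient has rank $8k$. It follows that the components of $D/N$ are precisely the images of the $T_{\ell_i}$, and that these are distinct. A Hall $\{3,5\}$-subgroup of $D/N$ is generated by reflections and acts faithfully on the Sylow $7$-subgroup. Moreover $[D,g]=D$, because for $q\in\sigma_i$ the element $g_i$ inverts $u_q$ and $[T_{\ell_i},u_q]=T_{\ell_i}$.

We say that a $2$-automorphism $g$ of a group $K\in\KK$ is \emph{tame} if the pair $([K,g],g)$ is isomorphic to a model. This property can be read off from the components of $K$.

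\begin{lemma}\label{tame}
Let $g$ be a $2$-automorphism of $K\in\KK$, and choose $Q$ to be $g$-invariant. Then $g$ is tame if and only if the following conditions hold:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{ta} $g$ normalises every component of $K$ and centralises $N(K)$;
\item\label{tb} $g$ centralises $R/E$;
\item\label{tc} $[Q,g]\cap C_Q(R)=1$, and the image of $[Q,g]$ in $\overline{Q}$ lies in $A$;
\item\label{td} $A(T,q)\neq1$ whenever $T$ is a component with $\varepsilon_q(g|_T)=1$.
\end{enumerate}
If $g$ is tame, then the components of $[K,g]$ are exactly the components of $K$ which $g$ does not centralise.
\end{lemma}

\begin{proof}
Put $M=[K,g]$. Its Sylow $7$-subgroup is $R\cap M$. Since $MR/R=[Q,g]R/R$, the group $[Q,g]$ is a Hall $\{3,5\}$-subgroup of $M$.

Assume that $g$ is tame. For a $7'$-element $u\in M$ we have $[R,u]=[R,u,u]=[R\cap M,u]$. Thus reflections and components of $M$ are reflections and components of $K$. Now \ref{tb} holds, since $[R,g]\leq R\cap M=E(M)$. So does \ref{tc}, since $[Q,g]$ is generated by reflections and is faithful on $R\cap M$. Each component of $M$ is normalised, but not centralised, by $g$, and satisfies~\ref{td}.

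Let $T=[R,u]$, where $u\in Q$ is a reflection, be any other component of $K$. By Lemma~\ref{layer} it is centralised by $[Q,g]$ and by $R\cap M$. Hence the reflection $u^g=u[u,g]$ does not centralise $T$, and the same lemma gives $T=[R,u^g]=T^g$. Furthermore
\[
[T,g]\leq T\cap M\leq\Z(T)\leq\Phi(T),
\]
so $g$ centralises $T$. This proves \ref{td}, the first half of \ref{ta}, and the last assertion of the lemma. It also shows that $[N(K),g]\leq N(M)$. By the definition of a model $g$ centralises $N(M)$, so $[N(K),g]=[N(K),g,g]=1$.

Conversely, assume \ref{ta}--\ref{td}. For a component $T$ put $\sigma_T=\{q:\varepsilon_q(g|_T)=1\}$. Let $J$ be the set of components with $\sigma_T\neq\emptyset$; these are the components which $g$ does not centralise. The groups $A(T,3)$ and $A(T,5)$ are $g$-invariant, so together with $g$ they induce a $7'$-group on $T$. We may therefore identify $T$ with $T_{\ell(T)}$ in such a way that $g$ induces $\prod_{q\in\sigma_T}a_q$ and each nontrivial $A(T,q)$ induces $\langle u_q\rangle$. In particular, $g$ inverts $A(T,q)$ if $q\in\sigma_T$ and centralises it otherwise. By \ref{tc}, the group $[Q,g]=[Q,g,g]$ maps isomorphically onto
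\[
[A,g]=\prod_{T\in J}\ \prod_{q\in\sigma_T}A(T,q),
\]
and by \ref{td} none of these factors is trivial.

Let $E_J$ be the product of the members of $J$. Then $[R,[Q,g]]=E_J$, so $E_J[Q,g]$ is a normal subgroup of $K$ contained in $M$. By \ref{tb} we have $[R,g]=[R,g,g]\leq[E,g]\leq E_J$. Thus $g$ centralises $K/E_J[Q,g]$, and $M=E_J[Q,g]$.

Form the group $D=\prod_{T\in J}D_T$ from the labels $\ell(T)$ and the sets $\sigma_T$. By Lemma~\ref{layer}, our identifications define a $g$-equivariant epimorphism $D\to M$. Its kernel is $N(K)\cap\prod_{T\in J}T$, which meets each $D_T$ trivially and is centralised by $g$, by \ref{ta}. So $g$ is tame.
\end{proof}

\begin{corollary}\label{tamegroup}
Let $K\in\KK$, and let $P$ be a $2$-subgroup of $\Aut(K)$. Then the tame elements of $P$ form a subgroup.
\end{corollary}

\begin{proof}
Choose $Q$ to be $P$-invariant. The identity is tame. If $g,h\in P$ are tame, then $gh$ plainly satisfies \ref{ta}, \ref{tb} and \ref{td}. The subgroups $[Q,g]$ and $[Q,h]$ are normal in $Q$, and are abelian by \ref{tc}. Their product $X$ contains $[Q,gh]$ and maps into $A$. As $A$ is abelian,
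\[
[[Q,g],[Q,h]]\leq[Q,g]\cap C_Q(R)=1,
\]
so $X$ is abelian. By Lemma~\ref{facts}~\ref{fitting}, $gh$ has no nontrivial fixed point on $[Q,gh]=[Q,gh,gh]$. On the other hand $[C_Q(R),g]\leq[Q,g]\cap C_Q(R)=1$, and likewise for $h$, so $gh$ centralises $C_Q(R)$. Hence $[Q,gh]\cap C_Q(R)=1$, and $gh$ satisfies \ref{tc}.
\end{proof}

We now take account of the gluing. Consider the equivalence relation $Z_q(S)=Z_q(T)$ on the components of $K$. An equivalence class with at least two members is a \emph{$q$-cluster}. A component is \emph{isolated} if it lies in no $3$-cluster and in no $5$-cluster. If $S$ and $T$ are distinct members of a $q$-cluster and $z\in Z_q(T)$, then the element $(z^{-1},z)\in S\times T$ lies in $N(K)$. Condition~\ref{ta} therefore gives:
\begin{equation}\label{glue}
\text{if $g$ is tame and $T$ lies in a $q$-cluster, then $\varepsilon_{q^*}(g|_T)=0$.}
\end{equation}

For tame $g$ put $\delta_T(g)=\varepsilon_3(g|_T)+\varepsilon_5(g|_T)\in\mathbb{F}_2$. Let $W=(W_3,W_5)$ be a balanced pair. We say that $g$ is \emph{$W$-admissible on $K$} if it is tame and
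\begin{align}
\sum_{T\in C}\delta_T(g)\,\ell(T)&\in W_q &&\text{for $q=3,5$ and every $q$-cluster $C$ of $K$,}\label{adm1}\\
\delta_T(g)\,\ell(T)&\in W_3\cap W_5 &&\text{for every isolated component $T$ of $K$.}\label{adm2}
\end{align}

\begin{lemma}\label{local}
Let $K\in\KK$ and $W\in\BB$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{loc1} The $W$-admissible elements of a $2$-subgroup of $\Aut(K)$ form a subgroup.
\item\label{loc2} A $2$-automorphism $g$ of $K$ is $W$-admissible on $K$ if and only if it is $W$-admissible on $[K,g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{loc1} follows from Corollary~\ref{tamegroup}, because each $\delta_T$ is a homomorphism.

For \ref{loc2} put $M=[K,g]$. As $[M,g]=M$, tameness on $K$ and on $M$ are the same thing, and we may assume that $g$ is tame. Let $J$ be the set of components of $M$. By Lemma~\ref{tame}, $\delta_T(g)=0$ for $T\notin J$. So clusters of $K$ which are disjoint from $J$, and isolated components of $K$ outside $J$, impose no condition. The $q$-clusters of $M$ are the sets $C\cap J$, where $C$ is a $q$-cluster of $K$ and $|C\cap J|\geq2$, and the sums in \eqref{adm1} over $C$ and over $C\cap J$ are equal. A member of $J$ which is isolated in $K$ is isolated in $M$, and imposes the same condition in both groups.

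What remains are the clusters $C$ of $K$ with $|C\cap J|=1$, and the members of $J$ which are isolated in $M$ but not in $K$. Each of the latter lies in one of the former. Conversely, let $C$ be a $q$-cluster of $K$ with $C\cap J=\{T\}$. Since $g$ does not centralise $T$, \eqref{glue} shows that $\varepsilon_{q^*}(g|_T)=0$ and $\varepsilon_q(g|_T)=1$. By \eqref{glue} again, $T$ lies in no $q^*$-cluster, so it is isolated in $M$. The condition imposed by $C$ in $K$ is $\ell(T)\in W_q$, and the one imposed by $T$ in $M$ is $\ell(T)\in W_3\cap W_5$. These are equivalent because $W$ is balanced.
\end{proof}

\begin{example}\label{qmodel}
Call a model $(M,g)$ a \emph{$q$-model} if $\sigma_i=\{q\}$ for all $i$ and the groups $Z_q(T_{\ell_i})$ all have the same image in $M$. Its \emph{weight} is $\sum_i\ell_i\in\mathbb{F}_2\Lambda$. By \eqref{glue} it has no $q^*$-cluster. So it is trivial, or it has a single isolated component, or its components form a single $q$-cluster. In each case, $g$ is $W$-admissible if and only if the weight lies in $W_q$.

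If $M\neq1$, the common image of the groups $Z_q(T_{\ell_i})$ is central in $M$ and is centralised by $g$. Given two nontrivial $q$-models $(M_1,h_1)$ and $(M_2,h_2)$, we may thus form a central product $M_1\circ M_2$ in which these two subgroups of order $7$ are identified. Each $h_j$ extends to an automorphism which centralises the other factor. The two extensions commute, $[M_1\circ M_2,h_j]=M_j$, and $(M_1\circ M_2,h_1h_2)$ is a $q$-model whose weight is the sum of the two weights. In particular, every vector of $\mathbb{F}_2\Lambda$ is the weight of some $q$-model.
\end{example}

\begin{remark}
On the group $T_\ell\langle u_3,u_5\rangle$ the automorphism $a_3a_5$ is $W$-admissible for every $W$, and multiplication by it exchanges $a_3$ and $a_5$. Once $Z_3(T_\ell)$ has been glued to a second component, $a_3a_5$ can no longer act while centralising that component. So the exchange is available for one component at a time, but not for a cluster. This is why $W_3$ and $W_5$ have to agree on the basis vectors and nowhere else.
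\end{remark}

\section{Proofs of the main results}

For $W\in\BB$ we define $\FF(W)$ to be the class of all $G\in\UU$ such that every $2$-element of $G$ induces a $W$-admissible automorphism on $O_{2'}(G)$. We write $0$ for the pair of zero subspaces. The class $\FF(0)$ contains $\KK$ and all $2$-groups, and it is contained in every $\FF(W)$.

\begin{proof}[Proof of Theorem~A]
The members of $\UU$ are $\{2,3,5,7\}$-groups of nilpotent length at most $3$. We divide the rest of the proof into five steps.

\smallskip
\emph{Step 1. $\FF(W)$ is a Fitting class.}
Let $G\in\UU$, put $K=O_{2'}(G)$, and let $x$ be a $2$-element of a normal subgroup $L$ of $G$. Then $O_{2'}(L)=K\cap L$ and $[K,x]=[K,x,x]=[K\cap L,x]$. By Lemma~\ref{local}~\ref{loc2}, $x$ is $W$-admissible on $K$ if and only if it is $W$-admissible on $O_{2'}(L)$. Hence $\FF(W)$ is closed under taking normal subgroups.

Suppose that $G=L_1L_2$ with $L_1,L_2$ normal $\FF(W)$-subgroups. Then $G\in\UU$, and every Sylow $2$-subgroup $P$ of $G$ satisfies $P=(P\cap L_1)(P\cap L_2)$. We have just seen that the elements of both factors are $W$-admissible on $K$. By Lemma~\ref{local}~\ref{loc1} so are all elements of $P$, and $G\in\FF(W)$.

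\smallskip
\emph{Step 2. The map is injective and preserves meets.}
Meets are preserved by the form of \eqref{adm1} and \eqref{adm2}. Let $x$ be a $2$-element acting on $K\in\KK$. Every $2$-element of $[K,x]\langle x\rangle$ is conjugate to a power of $x$, so Lemma~\ref{local} gives
\begin{equation}\label{test}
[K,x]\langle x\rangle\in\FF(W)\quad\Longleftrightarrow\quad\text{$x$ is $W$-admissible on $K$.}
\end{equation}
By Example~\ref{qmodel}, $W_q$ is therefore the set of weights of the $q$-models $(M,g)$ such that $M\langle g\rangle\in\FF(W)$. So $\FF(W)$ determines $W$.

\smallskip
In the next two steps $\XX$ is an arbitrary Fitting class containing $\FF(0)$. We say that a $2$-automorphism $g$ of $K\in\KK$ \emph{belongs to $\XX$} if $[K,g]\langle g\rangle\in\XX$. This depends only on the pair $([K,g],g)$. By Lemma~\ref{facts}~\ref{radical}, the elements of a $2$-subgroup of $\Aut(K)$ which belong to $\XX$ form a subgroup. By \eqref{test}, every $0$-admissible automorphism belongs to $\XX$. Let $X_q$ be the set of weights of those $q$-models $(M,g)$ for which $g$ belongs to $\XX$.

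\smallskip
\emph{Step 3. The pair $X=(X_3,X_5)$ is balanced, and if $(M,g)$ is any $q$-model with weight in $X_q$, then $g$ belongs to $\XX$.}
The automorphism of a $q$-model of weight zero is $0$-admissible, and so belongs to $\XX$. Now let $(M_1,h_1)$ and $(M_2,h_2)$ be nontrivial $q$-models such that $h_1$ belongs to $\XX$, and form $M_1\circ M_2$ as in Example~\ref{qmodel}. If $h_2$ belongs to $\XX$, then so does $h_1h_2$. Hence $X_q$ is a subspace. If instead we assume that the two weights are equal, then $(M_1\circ M_2,h_1h_2)$ has weight zero, so $h_1h_2$ belongs to $\XX$, and therefore so does $h_2$. This proves the second assertion.

Let $\ell\in\Lambda$, and let $\langle a_3,a_5\rangle$ act on $K=T_\ell\langle u_3,u_5\rangle$. The pair $([K,a_q],a_q)=(T_\ell\langle u_q\rangle,a_q)$ is a $q$-model of weight $\ell$, so $a_q$ belongs to $\XX$ if and only if $\ell\in X_q$. The pair $(K,a_3a_5)$ is a model with a single component, on which $\delta$ vanishes, so $a_3a_5$ belongs to $\XX$. Hence $a_3$ belongs to $\XX$ if and only if $a_5$ does. Thus $X_3\cap\Lambda=X_5\cap\Lambda$.

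\smallskip
\emph{Step 4. $\FF(X)\subseteq\XX$, and the map preserves joins.}
We first show that an $X$-admissible automorphism $g$ belongs to $\XX$. By Lemma~\ref{local}~\ref{loc2} we may assume that $g$ is the automorphism of a model $(M,g)$, where $M=D/N$ and $D=\prod_{i\in I}D_i$. Identify $I$ with the set of components of $M$. By \eqref{glue}, a member $i$ of a $q$-cluster has $\sigma_i=\{q\}$. Consequently the $3$-clusters, the $5$-clusters and the singletons formed by the isolated components partition $I$.

For a part $C$ of this partition, let $g_C$ act as $g_i$ on $D_i$ for $i\in C$, and trivially on the other factors. Each element of $N$ is fixed by $g$, so its $i$th coordinate is fixed by $g_i$ for every $i$. Thus $g_C$ centralises $N$ and acts on $M$. The automorphisms $g_C$ commute, and their product is $g$. It is enough to show that each of them belongs to $\XX$. The group $[M,g_C]$ is the image of $\prod_{i\in C}D_i$, and there are three cases.
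\begin{itemize}
\item If $C$ is a $q$-cluster, then $([M,g_C],g_C)$ is a $q$-model whose weight lies in $X_q$ by \eqref{adm1}, and Step~3 applies.
\item If $C=\{i\}$ and $\sigma_i=\{q\}$, then $([M,g_C],g_C)$ is a $q$-model whose weight lies in $X_q$ by \eqref{adm2}, and Step~3 applies again.
\item If $C=\{i\}$ and $\sigma_i=\{3,5\}$, then $g_C$ is $0$-admissible on $[M,g_C]$.
\end{itemize}
So $g$ belongs to $\XX$.

Now let $G\in\FF(X)$ and $K=O_{2'}(G)$. Let $x$ be a $2$-element of $G$, and let $g$ be the automorphism which it induces on $K$. Then $[K,x]\langle x\rangle$ is isomorphic to a subnormal subgroup of $[K,g]\langle g\rangle\times\langle x\rangle$. Both direct factors are in $\XX$, so $x\in G_{\XX}$ by Lemma~\ref{facts}~\ref{radical}. Since also $K\in\KK\subseteq\XX$, we obtain $G=G_{\XX}$. This proves that $\FF(X)\subseteq\XX$.

Finally, let $W$ be the join of a non-empty family $(W^j)$ in $\BB$, and take for $\XX$ the join of the classes $\FF(W^j)$. Clearly $\XX\subseteq\FF(W)$. By Step~2 we have $W^j\leq X$ for all $j$. As $X$ is balanced, $W\leq X$, and so $\FF(W)\subseteq\FF(X)\subseteq\XX$.

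\smallskip
\emph{Step 5. $\FF(W)$ is a Lockett class.}
Since $\UU$ is closed under quotients, it is a Lockett class, and it suffices to consider $G_1\times G_2$ with $G_1,G_2\in\UU$. By \eqref{test} and Lemma~\ref{facts}~\ref{radical}, the $\FF(W)$-radical of a group $G\in\UU$ is generated by $O_{2'}(G)$ and the $2$-elements which are $W$-admissible on it. So we have to show that a $2$-automorphism $(h_1,h_2)$ of $K_1\times K_2\in\KK$ is $W$-admissible if and only if $h_1$ and $h_2$ are.

If $(v_1,v_2)$ is a reflection, then its component is $T=[R_1,v_1]\times[R_2,v_2]$. Applying Lemma~\ref{bricks}~\ref{fpf} to the action of $(v_1,1)$ on $T$, we see that one of the two factors is trivial. Hence the components of $K_1\times K_2$ are those of $K_1$ together with those of $K_2$, and every cluster lies in one factor. Conditions \ref{ta}--\ref{td} of Lemma~\ref{tame} and conditions \eqref{adm1} and \eqref{adm2} therefore hold for $(h_1,h_2)$ if and only if they hold for both $h_1$ and $h_2$.
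\end{proof}

\begin{remark}
If $G\in\UU$ and $\Phi(G)=1$, then $O_7(G)$ is abelian. So $O_{2'}(G)$ has no components, and its only tame automorphism is the identity. All the classes $\FF(W)$ thus contain the same groups with trivial Frattini subgroup.
\end{remark}

It remains to find the required lattices inside $\BB$.

\begin{proof}[Proof of Theorem~B]
\ref{B1} Take for $\Lambda$ the set of pairs $(e,t)$, where $t$ is a $3$-element subset of $\mathbb{N}$ and $e$ is a $2$-element subset of $t$. For an equivalence relation $\pi$ on $\mathbb{N}$, let $\Lambda_\pi$ consist of those $(e,t)$ for which the two elements of $e$ are $\pi$-equivalent. Let $B_3$ be the subspace spanned by the vectors $\sum_{e\subset t}(e,t)$, one for each $t$. Let $B_5$ be the subspace spanned by all vectors $(e,t)+(e,t')$. Define
\[
W_q(\pi)=B_q+\langle\Lambda_\pi\rangle\qquad(q=3,5).
\]

The space $\mathbb{F}_2\Lambda/B_5$ has a basis indexed by the $2$-element subsets $e$, and $W_5(\pi)/B_5$ is spanned by those $e$ which lie in a class of $\pi$. The space $\mathbb{F}_2\Lambda/B_3$ is a direct sum of planes, one for each $t$, whose non-zero vectors are the images of the three pairs $(e,t)$. By transitivity, $\Lambda_\pi$ contains none, one or all three of these pairs. The images of those which it contains therefore form, together with zero, a subspace of the plane, and $W_3(\pi)/B_3$ is the direct sum of these subspaces. The two descriptions show that
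\[
W_3(\pi)\cap\Lambda=\Lambda_\pi=W_5(\pi)\cap\Lambda,
\]
and that $\pi\mapsto W(\pi)=(W_3(\pi),W_5(\pi))$ is an injective map into $\BB$ which preserves meets.

Let $X$ be the join of $W(\pi_1)$ and $W(\pi_2)$ in $\BB$, and put $\Delta=X_3\cap\Lambda=X_5\cap\Lambda$. Since $B_5\leq X_5$, whether $(e,t)$ lies in $\Delta$ depends only on $e$. Since $B_3\leq X_3$, if $\Delta$ contains two of the pairs with a given $t$, then it contains the third. Hence $\Delta=\Lambda_\pi$ for some equivalence relation $\pi$, and $\pi$ contains $\pi_1$ and $\pi_2$. It follows that $W(\pi_1\vee\pi_2)\leq W(\pi)\leq X$. The reverse inequality is clear. So $\pi\mapsto W(\pi)$ is a lattice embedding, and by Theorem~A so is $\pi\mapsto\FF(W(\pi))$.

\ref{B2} By Whitman's theorem~\cite{whitman}, every lattice $L$ is isomorphic to a sublattice of the lattice of equivalence relations on some set $\Omega$, which we may take to be infinite. Suppose that $L$ is countable. Start with a countably infinite subset of $\Omega$ on which distinct members of $L$ have distinct restrictions. Whenever two of its points are related by $\pi_1\vee\pi_2$, with $\pi_1,\pi_2\in L$, adjoin a finite chain of points which witnesses this. After repeating the process countably often we have a countable subset of $\Omega$, and restriction to it is a lattice embedding of $L$. Now apply~\ref{B1}.
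\end{proof}

\begin{proof}[Proof of Corollary~\ref{modular}]
An identity which fails in some lattice fails in a finitely generated, hence countable, lattice. By Theorem~B it fails in $\LL$, and so also in the lattice of all Fitting classes, of which $\LL$ is a sublattice.

For the modular law we can be explicit. Take distinct $\ell,m\in\Lambda$ and put
\[
\XX=\FF(\langle\ell+m\rangle,0),\qquad
\mathfrak{Y}=\FF(\langle\ell\rangle,\langle\ell\rangle),\qquad
\mathfrak{Z}=\FF(\langle\ell+m\rangle,\langle\ell+m\rangle).
\]
A balanced pair whose first member contains $\ell+m$ and $\ell$ has $\ell$ and $m$ in both members. So Theorem~A gives
\[
\XX\subsetneq\mathfrak{Z}\subseteq\FF(\langle\ell,m\rangle,\langle\ell,m\rangle)=\XX\vee\mathfrak{Y},
\qquad \mathfrak{Y}\cap\mathfrak{Z}=\FF(0)\subseteq\XX .
\]
Therefore $\XX\vee(\mathfrak{Y}\cap\mathfrak{Z})=\XX\neq\mathfrak{Z}=(\XX\vee\mathfrak{Y})\cap\mathfrak{Z}$.
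\end{proof}

\end{document}
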